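\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zeta functions of Axiom A flows via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof that Ruelle zeta functions of $C^\infty$
Axiom~A flows are meromorphic on $\mathbb C$. A smoothed return map to a cross
section counts every closed orbit exactly once, and its transfer operators are
triangular in the Fourier basis up to rapidly decaying entries. Neither
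microlocal analysis nor Markov partitions are used, and no orientability
is assumed.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Throughout, $\varphi^t$ is the flow of a $C^\infty$ vector field $X$ on a closed
manifold $\mathcal M$. Fixed points are not counted as closed orbits.
The aim of this note is an elementary proof of the following result.

\begin{theo*}
For every Axiom A flow $\varphi^t$, the \textbf{Ruelle zeta function}
\begin{equation}
  \label{e:zeta}
\zeta(\lambda)=\prod_{\gamma}\big(1-e^{-\lambda T_\gamma}\big),
\end{equation}
in which $\gamma$ runs over the primitive closed orbits and $T_\gamma$ is the
period of $\gamma$, converges for $\Re\lambda\gg1$ and has a meromorphic
extension to $\mathbb C$.
\end{theo*}

The definitions are collected in~\S\ref{s:review}, along with the textbook
properties of trace class operators that we use.

The question goes back to Smale~\cite{Smale}. For $C^\infty$ Anosov flows it was
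answered by Giulietti--Liverani--Pollicott~\cite{GLP}, and again by
Dyatlov--Zworski~\cite{DZ}. The theorem is due to
Dyatlov--Guillarmou~\cite{DG18} when the stable and unstable bundles are
orientable, a hypothesis later removed by Borns-Weil--Shen~\cite{BWS}.
The argument of~\cite{DG18} passes through Smale's spectral decomposition,
isolating blocks~\cite{CE}, and a modification of the vector field~\cite{GMT}.
It then invokes~\cite{DG16}, where the resolvent of $X$ is continued and its
wavefront set is controlled by microlocal propagation estimates.

A second approach, developed for analytic flows by Ruelle~\cite{Ruelle},
Rugh~\cite{Rugh}, and Fried~\cite{Fried}, studies maps between cross sections.
Its recent versions are the works closest to this one:
J\'ez\'equel--Zung~\cite{JZ} treat smooth pseudo-Anosov flows in dimension three,
and J\'ez\'equel~\cite{Jez} treats basic sets of Gevrey flows. This approach
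requires a Markov partition, and a correction for the orbits which the coding
miscounts~\cite{Bowen}.

We also use a cross section, but it need not have any Markov property. An orbit
crossing it at $x$ stops with probability $\chi(x)$, where $\chi$ is a smooth
cutoff. This is the \emph{smeared first return map} of
Mart\'inez-Granado--Thurston~\cite[Definition~7.4]{MGT}, who used it to study
geodesic currents; a related device appears in Baladi--Smania~\cite{BS}.
Our main observation, which we have not found in the literature, is that
smearing leaves the zeta function exactly unchanged. The reason is an identity
between finite matrices (Lemma~\ref{l:count}).

The analysis that remains follows the idea of Baladi--Tsujii's proof~\cite{BT}
of Kitaev's theorem~\cite{Kitaev} for hyperbolic maps: order the frequencies by
cones and shells, and split the transfer operator into a triangular part and a
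trace class part. We carry this out in full on $L^2$, using orthogonal projections
onto Fourier modes. All that is left of the anisotropic spaces is a diagonal
rescaling of a matrix, as in Faure--Roy~\cite{FR}. Alternating over differential
forms comes from~\cite{AB,Ruelle}, and the sign which handles orientations
plays the role of the line bundle in~\cite[\S2]{BT} and~\cite{BWS}.

Of the Axiom A hypothesis, the proof uses only that the closure of the union of
the closed orbits is hyperbolic. It needs no stable manifolds, shadowing, spectral
decomposition, or prior bound on the number of closed orbits. On the other hand,
unlike~\cite{DG16}, it says nothing about the resolvent of~$X$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of hyperbolic sets and determinants}
  \label{s:review}

We fix a Riemannian metric on $\mathcal M$ and write $\dim\mathcal M=d+1$. We may
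assume $d\geq1$, since otherwise the product~\eqref{e:zeta} is finite.

\begin{defi}
A compact invariant set $K$ without fixed points is \textbf{hyperbolic} if there are
a continuous invariant splitting $T\mathcal M|_K=\mathbb RX\oplus E_s\oplus E_u$
and $C,\theta>0$ such that $d\varphi^t|_{E_s}$ and $d\varphi^{-t}|_{E_u}$ have norm at
most $Ce^{-\theta t}$ for all $t\geq0$.
\end{defi}

\begin{defi}\cite[\S II.5]{Smale}
Let $\mathcal K$ be the closure of the union of the closed orbits. The flow
satisfies \textbf{Axiom A} if $\mathcal K$ is hyperbolic, the linearization of $X$
at each fixed point has no eigenvalue on the imaginary axis, and the nonwandering
set consists of $\mathcal K$ and the fixed points.
\end{defi}

On a hyperbolic set we equip $E_s$ and $E_u$ with the usual adapted Euclidean norms
$|v|_*^2=\int_0^\infty e^{\theta t}|d\varphi^{\pm t}v|^2\,dt$, with the sign $+$ on $E_s$
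and $-$ on $E_u$. They are continuous, and a shift of the integration variable gives
\begin{equation}
  \label{e:adapted}
\|d\varphi^t|_{E_s}\|_*\leq e^{-\theta t/2},\qquad
\|d\varphi^{-t}|_{E_u}\|_*\leq e^{-\theta t/2},\qquad t\geq0.
\end{equation}

We next recall some facts from~\cite[Chapters~2, 3, and~5]{Simon}. The trace class
operators on a Hilbert space form a Banach space under the trace norm
$\|\cdot\|_1\geq\|\cdot\|$. In any orthonormal basis, $\|B\|_1$ is at most the sum
of the moduli of the entries of $B$, and $\tr B$ is the sum of the diagonal entries.
We have $|\tr B|\leq\|B\|_1$. If $A$ is bounded, then $AB$ and $BA$ have the same
trace, and their trace norms are at most $\|A\|\,\|B\|_1$.
The Fredholm determinant $\det(I-B)$ is holomorphic in $B$, and
$\partial_s\log\det(I-sB)=-\tr((I-sB)^{-1}B)$ wherever $I-sB$ is invertible.

As a consequence, if $\|A\|+\|B\|_1<1$, then
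\begin{equation}
  \label{e:det}
\det\big(I-(I-A)^{-1}B\big)
=\exp\Big(-\sum_{n\geq1}\frac1n\tr\big((A+B)^n-A^n\big)\Big).
\end{equation}
Indeed, the series converges absolutely because
$\|(A+B)^n-A^n\|_1\leq(\|A\|+\|B\|_1)^n$. After replacing $B$ by $sB$, $0\leq s\leq1$,
both sides equal $1$ at $s=0$ and have logarithmic derivative $-\tr((I-A-sB)^{-1}B)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem}

The theorem will follow from a statement about one hyperbolic set, which
applies in particular to every basic set.

\begin{prop}
  \label{p:main}
Let $K$ be a hyperbolic set on which $d_s=\dim E_s$ and $d_u=\dim E_u$ are constant.
Suppose that $K$ has an open neighborhood $V$ such that every closed orbit contained
in $V$ lies in $K$. Then
$\zeta_K(\lambda)=\prod_{\gamma\subset K}(1-e^{-\lambda T_\gamma})$
converges for $\Re\lambda\gg1$ and has a meromorphic extension to~$\mathbb C$.
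\end{prop}

We start with a standard construction of a cross section; compare~\cite{BW}.
By a \emph{disc} we mean a closed $d$-dimensional ball in a slice
$\{s=\mathrm{const}\}$ of a chart $(s,y)$ in which $X=\partial_s$. Its interior is
taken within the slice.

\begin{lemm}
  \label{l:section}
There are finitely many disjoint discs, with union of interiors $\Sigma$, a function
$\chi\in C_c^\infty(\Sigma;[0,1])$, and an open set $U\supset K$ with the following
property. If $x\in U$, then $\varphi^t(x)\in V$ for all $t\in[0,3]$, and
$\varphi^t(x)\in\{\chi=1\}$ for some $t\in(0,3)$.
\end{lemm}

\begin{proof}
Meeting a relatively open subset of a slice during a given open time interval is
an open condition on the initial point. So by compactness there are finitely many
discs such that each point of $K$ reaches one of them at a time in $(1,2)$.

We make them disjoint by replacing them one at a time. Let $D$ be the next disc and
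$Y$ the union of the replacements made so far. The times at which an orbit meets $Y$
are isolated. Hence for each $y\in D$ there are a small disc $D_y$ centered at $y$, in
the slice of $D$, and a nonempty open interval of times $s\in(-1,1)$ for which
$\varphi^s(D_y)$ misses $Y$ and is a translate of $D_y$ in the chart of $D$. Cover $D$
by the interiors of finitely many $D_y$, and translate these by pairwise distinct
such times. The resulting discs miss $Y$ and each other. At the end, each point of
$K$ reaches $\Sigma$ at a time in $(0,3)$.

By compactness again, $K$ lies in the open set $\bigcup_{0<t<3}\varphi^{-t}(\Sigma')$
for some relatively compact open $\Sigma'\subset\Sigma$. Take $\chi=1$ on $\Sigma'$
and let $U$ be a small neighborhood of $K$.
\end{proof}

Extend $\chi$ by zero to $\mathcal M$. The discs are compact, disjoint, and transverse
to $X$, so any two visits of an orbit to $\Sigma$ are separated by at least some
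time $\tau>0$. We call the elements of
$$
\mathcal R=\{(x,t)\in\Sigma\times(0,\infty)\mid\varphi^t(x)\in\Sigma\}
$$
\emph{flights}. By the implicit function theorem, $\mathcal R$ is locally the graph of
a smooth function $t(x)$, and $F(x)=\varphi^{t(x)}(x)$ is a local diffeomorphism of
$\Sigma$. Its differential, denoted $P(x,t)$, is the map induced by $d\varphi^t$ on
$T\Sigma\simeq T\mathcal M/\mathbb RX$.

The \emph{weight} of a flight is the probability of making the first stop at its endpoint:
$$
w(x,t)=\chi(\varphi^t(x))\prod_{0<s<t}\big(1-\chi(\varphi^s(x))\big).
$$
Only finitely many factors differ from $1$, and Lemma~\ref{l:section} gives
\begin{equation}
  \label{e:horizon}
w(x,t)=0\quad\text{if}\quad x\in U,\ t\geq3.
\end{equation}
An \emph{$n$-cycle} is a sequence of flights $(x_m,t_m)$, $m\in\mathbb Z/n\mathbb Z$,
with $\varphi^{t_m}(x_m)=x_{m+1}$. It lies on a single closed orbit. For real
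$\lambda>0$ put
$$
Z_n(\lambda)=\sum_{n\text{-cycles in }K}\ \prod_{m=1}^nw(x_m,t_m)e^{-\lambda t_m}
\in[0,\infty].
$$

\begin{lemm}
  \label{l:count}
The function $w$ is smooth on $\mathcal R$. For $\lambda>0$ we have, in $[0,\infty]$,
\begin{equation}
  \label{e:count}
\sum_{n\geq1}\frac{Z_n(\lambda)}n=-\sum_{\gamma\subset K}\log\big(1-e^{-\lambda T_\gamma}\big).
\end{equation}
\end{lemm}

\begin{proof}
Fix a flight $(x_0,t_0)$. The times $s_1,\dots,s_q\in(0,t_0)$ at which it meets
$\supp\chi$ extend to smooth functions $s_j(x)$ with $\varphi^{s_j(x)}(x)\in\Sigma$.
As $\supp\chi$ is compact, a nearby flight $(x,t)$ can meet it only at times close to
$0,s_1,\dots,s_q,t_0$. As visits to $\Sigma$ are $\tau$-separated, these times are among
$0,s_1(x),\dots,s_q(x),t$. Thus $w$ is locally a fixed finite product of smooth functions.

We prove~\eqref{e:count} one orbit at a time, which is allowed since all terms are
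nonnegative. Fix $\gamma\subset K$. On functions on the finite set $\gamma\cap\Sigma$
define $Sf(x)=e^{-\lambda t}f(\varphi^t(x))$, where $t$ is the first return time of $x$ to
$\Sigma$. This is a weighted cyclic shift, so $\det(I-S)=1-e^{-\lambda T_\gamma}$.
Regard $\chi$ as a multiplication operator. Since $\chi=1$ somewhere on $\gamma$, the
operator $N=S(1-\chi)$ is nilpotent. The matrix
$$
W=(I-N)^{-1}S\chi=S\chi+NS\chi+N^2S\chi+\cdots
$$
has entries $W_{xy}=\sum_{t>0,\,\varphi^t(x)=y}w(x,t)e^{-\lambda t}$, so the contribution
of $\gamma$ to $Z_n$ is $\tr W^n$. The sum $\sum_tw(x,t)$ telescopes to $1$, so the row
sums of $W$ are at most $e^{-\lambda\tau}<1$. Finally,
$$
I-W=(I-N)^{-1}(I-S),\qquad\det(I-N)=1.
$$
Therefore $\sum_n\frac1n\tr W^n=-\log\det(I-W)=-\log(1-e^{-\lambda T_\gamma})$.
\end{proof}

We now use hyperbolicity to choose coordinates on $\Sigma$. Fix $\varepsilon>0$ with
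$e^{-\theta\tau/2}<1-3\varepsilon$. Let $\mathcal G$ be the open set of real
$d\times d$ matrices $M$ whose blocks with respect to
$\mathbb R^d=\mathbb R^{d_s}\oplus\mathbb R^{d_u}$ satisfy
$$
\|M_{ss}\|,\ \|M_{uu}^{-1}\|<1-3\varepsilon,\qquad\|M_{su}\|,\ \|M_{us}\|<\varepsilon,
$$
and put $\sigma(M)=\sgn\det M_{uu}$. Empty blocks have norm $0$, and an empty
determinant is $1$. Write $K_\chi=K\cap\supp\chi$.

\begin{lemm}
  \label{l:charts}
There are open subsets $\Sigma_1,\dots,\Sigma_J$ of $\Sigma\cap U$ covering $K_\chi$, and
coordinates $\Sigma_i\to(-\frac12,\frac12)^d$, with the following property. For every
flight $(x,t)$ from $\Sigma_i$ to $\Sigma_j$ with $t\leq3$, the matrix $P_{ij}(x,t)$ of
$P(x,t)$ in these coordinates lies in $\mathcal G$.
\end{lemm}

\begin{proof}
Identify $\Sigma$ with an open subset of $\mathbb R^d$. For $p\in K_\chi$, projection
along $X$ identifies $T_p\Sigma$ with $E_s(p)\oplus E_u(p)$. Consider the pairs $(p,Q)$,
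where $p\in K_\chi$ and the linear map $Q$ takes $E_s(p)$ and $E_u(p)$, with the
adapted norms, isometrically onto $\mathbb R^{d_s}$ and $\mathbb R^{d_u}$. They form a
compact subset of $\Sigma\times GL(d,\mathbb R)$.

There is $\delta>0$ such that for all such pairs $(p,Q)$, $(p',Q')$ and all flights $(x,t)$,
$$
|x-p|<\delta,\quad|\varphi^t(x)-p'|<\delta,\quad t\leq3
\quad\Longrightarrow\quad Q'P(x,t)Q^{-1}\in\mathcal G.
$$
Otherwise, since $\mathcal G$ is open, a subsequence of counterexamples with
$\delta\to0$ would converge to a counterexample with $x=p$, $\varphi^t(x)=p'$, and
$t\geq\tau$. But in that case the matrix is block diagonal and lies in $\mathcal G$
by~\eqref{e:adapted}. Now decrease $\delta$ if necessary, cover $K_\chi$ by finitely many
balls $\Sigma_i=\{|x-p_i|<\delta\}$ with $p_i\in K_\chi$, and use the coordinates $Q_i(x-p_i)$.
\end{proof}

The matrices in $\mathcal G$ all move frequencies in the same direction. To express this,
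for $\xi=(\xi_s,\xi_u)\in\mathbb R^d$ put
$$
\|\xi\|=\max(|\xi_s|,|\xi_u|),\qquad
g(\xi)=\begin{cases}\phantom{-}\|\xi\|,&|\xi_s|\geq|\xi_u|,\\-\|\xi\|,&|\xi_s|<|\xi_u|.\end{cases}
$$
Define the \emph{level} $\ell:\mathbb Z^d\to\mathbb Z$ by $\ell(0)=0$ and
$$
\ell(\xi)=\big(1+\lfloor\log_{1+\varepsilon}\|\xi\|\rfloor\big)\sgn g(\xi),\qquad\xi\neq0.
$$

\begin{lemm}
  \label{l:linear}
Let $M,M_1,\dots,M_n\in\mathcal G$, $n\geq1$. Then:
\begin{enumerate}
\item if $\xi,\eta\in\mathbb Z^d$ and $\ell(\xi)\geq\ell(\eta)$, then
$\|\xi-M^{\mathsf T}\eta\|\geq\varepsilon\|\eta\|$;
\item $\det(I-M_n\cdots M_1)$ is nonzero and has sign $(-1)^{d_u}\sigma(M_1)\cdots\sigma(M_n)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We claim that for $\xi,\eta\in\mathbb R^d$,
\begin{equation}
  \label{e:escape}
\|\xi-M^{\mathsf T}\eta\|<\varepsilon\|\eta\|\quad\Longrightarrow\quad
g(\xi)\leq g(\eta)-\varepsilon\|\eta\|.
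\end{equation}
The hypothesis gives $g(\xi)\leq|\xi_s|\leq(1-\varepsilon)\|\eta\|$, which settles the case
$g(\eta)>0$. If $g(\eta)<0$, then also
$|\xi_u|\geq(1+3\varepsilon)|\eta_u|-2\varepsilon\|\eta\|=(1+\varepsilon)\|\eta\|$, so
$g(\xi)=-|\xi_u|\leq-(1+\varepsilon)\|\eta\|$.

For lattice points with $\eta\neq0$, the conclusion of~\eqref{e:escape} implies
$\ell(\xi)<\ell(\eta)$, because $1-\varepsilon<(1+\varepsilon)^{-1}$. This proves~(1).

By~\eqref{e:escape}, each $M_m^{\mathsf T}$ strictly decreases $g$ on nonzero vectors, so
$1$ is not an eigenvalue of $M_n\cdots M_1$. Scaling the off-diagonal blocks down to zero
keeps each $M_m$ in $\mathcal G$, so it does not change the sign in~(2). After this the
product is block diagonal, with blocks $H_s,H_u$ such that $\|H_s\|,\|H_u^{-1}\|<1$.
The determinant is then $\det(I-H_s)\det(I-H_u^{-1})\det(-H_u)$, and the first two
factors are positive.
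\end{proof}

We can now define the transfer operators. Choose real $\psi_i\in C_c^\infty(\Sigma_i)$ with
$\sum_i\psi_i^2=1$ on $K_\chi$, and use the coordinates to embed each $\Sigma_i$ in
$\mathbb T^d=\mathbb R^d/\mathbb Z^d$. For $0\leq k\leq d$, let $\mathcal H_k$ be the Hilbert
space of $J$-tuples $u=(u_1,\dots,u_J)$ of complex $k$-forms on $\mathbb T^d$ with $L^2$
coefficients. For $\lambda\in\mathbb C$, let $(L_k(\lambda)u)_i$ vanish outside $\Sigma_i$, and
for $x\in\Sigma_i$ put
$$
(L_k(\lambda)u)_i(x)=\sum_{j=1}^J\ \sum_{\substack{0<t\leq3\\y=\varphi^t(x)\in\Sigma_j}}
\psi_i(x)\psi_j(y)\,w(x,t)e^{-\lambda t}\,\sigma(P_{ij}(x,t))\,P_{ij}(x,t)^*u_j(y),
$$
where the star denotes pullback.

By Lemma~\ref{l:count} and~\eqref{e:horizon}, the function
$\psi_i(x)\psi_j(\varphi^t(x))w(x,t)$ lies in $C_c^\infty(\mathcal R)$ and vanishes for
$t\geq3$. The sign $\sigma(P_{ij})$ is locally constant near its support. A partition of
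unity on $\mathcal R$ therefore writes the $(i,j)$ block of $L_k(\lambda)$ as a finite sum of operators
\begin{equation}
  \label{e:piece}
v\mapsto a(x)e^{-\lambda t(x)}F^*v.
\end{equation}
Here $F(x)=\varphi^{t(x)}(x)$ is a diffeomorphism from an open set $O\subset\Sigma_i$ onto an
open subset of $\Sigma_j$, $a\in C_c^\infty(O)$, and on $\supp a$ we have $\tau\leq t(x)\leq3$
and $dF\in\mathcal G$. In particular, $L_k(\lambda)$ is an entire family of bounded operators
on $\mathcal H_k$, uniformly bounded on every half-plane $\Re\lambda>-r$.

For an operator $L$ on $\mathcal H_k$ and $\xi,\eta\in\mathbb Z^d$, denote by $L[\xi,\eta]$ its
block from the Fourier mode $e^{2\pi\mathrm i\eta\cdot x}$ to the mode
$e^{2\pi\mathrm i\xi\cdot x}$. This is a square matrix of size $J\binom dk$.

\begin{lemm}
  \label{l:fourier}
The operators $L_k=L_k(\lambda)$ have the following properties:
\begin{enumerate}
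\item for all $r>0$ and $N\in\mathbb N$ there is $C$ such that, whenever $\Re\lambda>-r$ and
$\ell(\xi)\geq\ell(\eta)$,
$$
\|L_k[\xi,\eta]\|\leq C(1+|\lambda|)^Ne^{-\tau\Re\lambda}\,(1+\|\xi\|+\|\eta\|)^{-N};
$$
\item for $n\geq1$ and $\lambda>0$, the series
$\tr^\flat L_k^n:=\sum_\xi\tr\big(L_k^n[\xi,\xi]\big)$ converges absolutely, and
$$
\sum_{k=0}^d(-1)^{k+d_u}\tr^\flat L_k^n=Z_n(\lambda).
$$
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The operator~\eqref{e:piece} contributes to $L_k[\xi,\eta]$ the integral
$$
\int e^{2\pi\mathrm i\Phi(x)}a(x)e^{-\lambda t(x)}\wedge^k\!dF(x)^{\mathsf T}\,dx,\qquad
\Phi(x)=\eta\cdot F(x)-\xi\cdot x.
$$
The $C^N$ norm of the amplitude is at most $C(1+|\lambda|)^Ne^{-\tau\Re\lambda}$.
Put $\omega=\|\xi\|+\|\eta\|$; we may assume $\omega\geq1$. We have
$\nabla\Phi=dF^{\mathsf T}\eta-\xi$, so on $\supp a$ Lemma~\ref{l:linear}(1) gives
$\|\eta\|\leq\varepsilon^{-1}\|\nabla\Phi\|$. Also $\|\xi\|\leq\|\nabla\Phi\|+C\|\eta\|$, hence
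$\omega\leq C\|\nabla\Phi\|$. Each derivative of $\Phi$ is $\mathcal O(\omega)$.
Integrating by parts $N$ times along $\nabla\Phi/|\nabla\Phi|^2$ thus gains a factor $C\omega^{-N}$.

(2) Each $(i,i)$ block of $L_k^n$ is a finite sum of products of $n$
operators~\eqref{e:piece}. Such a product has the form $v\mapsto b\,G^*v$, where
$G=F_n\circ\dots\circ F_1$ and $b$ is smooth with compact support in the domain of $G$.
It contributes to $\tr(L_k^n[\xi,\xi])$ the number
\begin{equation}
  \label{e:diagonal}
\int e^{-2\pi\mathrm i\xi\cdot(x-G(x))}\,b(x)\tr\wedge^kdG(x)\,dx.
\end{equation}
By Lemma~\ref{l:linear}(2), the map $x\mapsto x-G(x)\in\mathbb T^d$ is a local diffeomorphism
near $\supp b$. So~\eqref{e:diagonal} is the Fourier coefficient at $\xi$ of the smooth function
$$
f(y)=\sum_{x\in\supp b,\ x-G(x)=y}\frac{b(x)\tr\wedge^kdG(x)}{|\det(I-dG(x))|},\qquad y\in\mathbb T^d.
$$
Its sum over $\xi$ converges absolutely to $f(0)$. Since
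$\sum_k(-1)^k\tr\wedge^kM=\det(I-M)$, our product contributes to the alternating sum
$$
\sum_{x\in\supp b,\ G(x)=x}(-1)^{d_u}\,b(x)\sgn\det(I-dG(x)).
$$
By Lemma~\ref{l:linear}(2), the signs here cancel the $n$ factors $\sigma$ contained in $b$.
Adding up all the products, we obtain
$$
\sum_{k=0}^d(-1)^{k+d_u}\tr^\flat L_k^n
=\sum_{n\text{-cycles}}\ \prod_{m=1}^n\Big(\sum_{i=1}^J\psi_i(x_m)^2\Big)w(x_m,t_m)e^{-\lambda t_m}.
$$
If a cycle gives a nonzero term, then $x_m\in U$ and $t_m<3$ for all $m$. Its closed orbit
is then contained in $V$, and so in $K$. For a cycle in $K$ with nonzero weights, every $x_m$
lies in $K_\chi$, where $\sum_i\psi_i^2=1$. The right-hand side is therefore $Z_n(\lambda)$.
\end{proof}

It remains to assemble these traces into determinants.

\begin{proof}[Proof of Proposition~\ref{p:main}]
Fix $r>0$ and $k$, let $\Re\lambda>-r$, and write $L=L_k(\lambda)$. Choose $R$ such that
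$R>1+2\|L\|$ throughout this half-plane. We split the rescaled matrix
$$
R^{\ell(\xi)-\ell(\eta)}L[\xi,\eta]
$$
as $A+B$, where $A$ keeps the entries with $\ell(\xi)<\ell(\eta)$ and $B$ keeps the others.

Let $\Pi_m$ be the orthogonal projection onto the modes of level $m$. Then
$$
A=\sum_{q\geq1}R^{-q}\sum_{m\in\mathbb Z}\Pi_{m-q}L\Pi_m.
$$
By orthogonality, each inner sum converges strongly and has norm at most $\|L\|$. Hence
$\|A\|\leq\|L\|/(R-1)\leq\frac12$. The map $L\mapsto A$ is bounded and linear, so $A$ is
holomorphic in $\lambda$.

Next, $R^{|\ell(\xi)|}\leq R(1+\|\xi\|)^\beta$ with $\beta=\log_{1+\varepsilon}R$.
By Lemma~\ref{l:fourier}(1) with $N>2\beta+2d$, the entries of $B$ are absolutely summable,
locally uniformly in $\lambda$. So $B$ is a holomorphic family of trace class operators, with
\begin{equation}
  \label{e:B}
\|B\|_1\leq C(1+|\lambda|)^Ne^{-\tau\Re\lambda}.
\end{equation}
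It follows that
$$
D_k(\lambda)=\det\big(I-(I-A)^{-1}B\big)
$$
is holomorphic for $\Re\lambda>-r$.

Both $L$ and $A+B$ are bounded, so their powers are computed by matrix multiplication.
By induction, $(A+B)^n[\xi,\eta]=R^{\ell(\xi)-\ell(\eta)}L^n[\xi,\eta]$. Moreover
$A^n[\xi,\xi]=0$, because $A$ strictly lowers the level. Thus
$$
\tr\big((A+B)^n-A^n\big)=\tr^\flat L^n.
$$
For large real $\lambda$ we have $\|B\|_1<\frac12$ by~\eqref{e:B}, and~\eqref{e:det} becomes
$$
D_k(\lambda)=\exp\Big(-\sum_{n\geq1}\frac1n\tr^\flat L_k^n\Big),
$$
with an absolutely convergent series. In particular $D_k\not\equiv0$.

By Lemma~\ref{l:fourier}(2), both sides of~\eqref{e:count} are finite for large real
$\lambda$. Hence $\zeta_K$ converges to a holomorphic function for $\Re\lambda\gg1$, and
$$
\zeta_K(\lambda)=\prod_{k=0}^dD_k(\lambda)^{(-1)^{k+d_u}},
$$
first for large real $\lambda$ and then for $\Re\lambda\gg1$ by the identity theorem.
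The right-hand side is meromorphic for $\Re\lambda>-r$, and $r$ was arbitrary.
\end{proof}

To deduce the theorem, note that $\dim E_u$ is locally constant and flow invariant on
$\mathcal K$. The sets $K_m=\{x\in\mathcal K\mid\dim E_u(x)=m\}$, $0\leq m\leq d$, are therefore
disjoint hyperbolic sets, and every closed orbit lies in one of them. So
Proposition~\ref{p:main} applies to each nonempty $K_m$, with
$V=\mathcal M\setminus\bigcup_{m'\neq m}K_{m'}$. The function $\zeta$ is the product of these
finitely many $\zeta_{K_m}$, and the theorem is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
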